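\documentclass[aps,prl,twocolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Absolute Higgs Couplings from Custodial Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On-shell LHC rates fix the Higgs couplings only up to a common factor,
which is tied to the unknown total width. We bound this factor for
custodially symmetric Higgs sectors with any number of multiplets, of
any isospin and mass. At one loop the scalars required by an enhanced
gauge coupling cannot cancel its contribution to the $\rho$ parameter;
with a momentum cutoff each of them adds to it. If hypercharge is the
only bosonic source of custodial breaking up to 10~TeV, and higher
scales do not lower $\rho$, current data give $\kappa_V<1.035$ with the
$S$ parameter left free. For a universal Higgs form factor this means
$\Gamma_H<5.2$~MeV at 95\% CL, with arbitrary undetected decays.
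\end{abstract}

\maketitle

Every on-shell Higgs rate at the LHC is a product of two squared
couplings, divided by a width which the detectors cannot resolve. If we
write the couplings as
$g_j=\kappa_j\,g_j^\text{SM}=(1+\Delta_j)\,g_j^\text{SM}$, the rates are
invariant under
\begin{equation}
\kappa_j\to\lambda\,\kappa_j\;,\qquad \Gamma_H\to\lambda^4\,\Gamma_H\;,
\label{eq:flat}
\end{equation}
where undetected decays supply the additional width. The analysis of 2011
data in Ref.~\cite{klute} removes this flat direction by assuming that
there are no new decays, and extracts a universal shift $\Delta_H$ with
an error of $0.14$. The combined rate is now known to about
5\%~\cite{comb_cms,comb_atlas}, but an additional input is still needed
to turn it into a coupling.\smallskip

Three alternatives to this width assumption are in use. First, one can
impose $|\kappa_V|\le1$ for $V=W,Z$, which holds for doublets and
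singlets~\cite{duehrssen}. Second, off-shell
production~\cite{offshell,offshell_cms} gives
$\Gamma_H=3.7^{+1.9}_{-1.4}$~MeV~\cite{pdg}, provided no other state
contributes. Light scalars can weaken this limit by up to a factor of
about two~\cite{hiding}. Third, $\kappa_V\ne1$ induces logarithms in the
oblique parameters $S$ and $T$~\cite{barbieri}. The Gfitter group uses
them to determine the width to about 10\%~\cite{gfitter}, keeping only
these leading logarithms.

All three leave out the particles which the flat direction requires. For
$\kappa_V>1$ unitarity demands doubly charged
states~\cite{ghw,fru}, as in the Georgi--Machacek (GM) model~\cite{gm}
and its generalizations, where the general limit is only
$\kappa_V\lesssim2.36$~\cite{ggm}. These states contribute to $S$ and $T$
at the same order as the Higgs boson. In the GM model $T$ is
quadratically divergent~\cite{gvw,chowdhury} and is often treated as a
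free parameter~\cite{hartling}. The work closest to ours imposes custodial
symmetry on this model at a high scale and follows its violation through
the renormalization group~\cite{running}, using $\rho$ to limit that
scale.

We adopt this kind of boundary condition for a general scalar sector. Our
new results are a one-loop formula for $\rho$ in which every additional
scalar enters with a positive sign, Eq.~\eqref{eq:master}, and the
resulting limit on $\kappa_V$, Eq.~\eqref{eq:bound}. The limit does not
depend on the multiplets, their masses, or their decays.\medskip

\underline{Custodial Higgs sectors} --- we collect all scalars in a real
vector $\phi$. It carries an arbitrary representation of
$SU(2)_L\times SU(2)_R$ with antisymmetric generators $L_a$ and $R_a$,
where $[L_a,L_b]=\epsilon_{abc}L_c$ and $R_3$ is hypercharge. We make
three assumptions.

(A) The scalar potential is renormalizable and invariant under
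$SU(2)_L\times SU(2)_R$. The vacuum $u$ is annihilated by the custodial
generators $C_a=L_a+R_a$. All scalars except for the Goldstone modes
$L_au$ are massive, and the known fermions couple only to bidoublets.

(B) Hypercharge exchange is cut off above a scale $\Lambda$, and any
remaining ultraviolet contribution obeys $\delta\rho_\text{UV}\ge0$. To
preserve gauge invariance we divide the kinetic term of the hypercharge
field $B$ by a function $F(Q^2)\ge0$ of the Euclidean momentum. It equals
one for $Q\le\Lambda$ and is otherwise arbitrary, as long as the
integrals converge.

(C) Tree-level Goldstone scattering satisfies $|a_0|\le1/2$ at high
energies.\smallskip

Assumption (B) includes $\delta\rho_\text{UV}=0$, which is also used in
the leading-logarithmic fit. A positive remainder would correspond to the
sign of gauge-induced masses in QCD-like theories~\cite{witten}, but we do
not derive it. Unlike that fit we assume nothing about $S$. Light
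gauge singlets, into which the Higgs boson may decay, are part of $\phi$.

With $A^a=gW^a-g'B\,\delta^{a3}$ the covariant derivative is
$\partial+A^aL_a+g'B\,C_3$, and $L_au\cdot L_bu=\delta_{ab}\,v^2/4$. For
$\phi=u+\eta$ the couplings of one scalar to two gauge fields are
\begin{equation}
\tfrac12A^aA^b\;\eta\cdot n_{ab}-g'B\,A^a\;\eta\cdot C_3L_au\;,
\label{eq:vertex}
\end{equation}
with $n_{ab}=-\{L_a,L_b\}u$. Because $C_3L_au=\epsilon_{3ab}L_bu$, the
second term involves only Goldstone modes and is the same as in the
Standard Model. The symmetric tensor $n_{ab}$ splits into a custodial
singlet and a traceless fiveplet,
\begin{equation}
n_{ab}=\frac v2\left(\delta_{ab}\,p+q_{ab}\right)\;.
\end{equation}
The scalar mass matrix $M^2$ commutes with $C_a$. The components of $p$
along its singlet eigenvectors, with masses $m_i$, are the couplings
$\kappa_i$. The 125~GeV state is one of them, with $\kappa_H^{}$ denoted
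by $\kappa_V$. For the projector $P_k$ onto the fiveplets of mass $m_k$,
Schur's lemma gives
\begin{equation}
q_{ab}\cdot P_k\,q_{cd}=\xi_k\left(\delta_{ac}\delta_{bd}
+\delta_{ad}\delta_{bc}-\tfrac23\delta_{ab}\delta_{cd}\right),
\label{eq:schur}
\end{equation}
where $\xi_k=|P_kq_{12}|^2\ge0$. We define $\xi=\sum_k\xi_k$. In the GM
model $\xi=s_H^2$ is the fraction of $v^2$ due to the triplets.\smallskip

We need two known relations~\cite{ghw,fru,ggm,lqt}, which we recall in
this notation. For the first we write
$L_1^2L_2^2=L_1L_2L_1L_2+L_1L_3L_2$ and use
$2L_aL_bu=-n_{ab}+\epsilon_{abc}L_cu$. Since $n_{ab}$ is orthogonal to
the Goldstone modes,
\begin{equation}
n_{11}\cdot n_{22}=4\,u\cdot L_1^2L_2^2u
=\Big(|n_{12}|^2-\frac{v^2}{4}\Big)+\frac{v^2}{2}\;.
\end{equation}
Inserting Eq.~\eqref{eq:schur} yields the sum rule
\begin{equation}
\sum_i\kappa_i^2=1+\frac53\,\xi\;.
\label{eq:sumrule}
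\end{equation}
For the second, the Goldstone amplitude of Ref.~\cite{fru} becomes
\begin{align}
v^2{\cal A}={}&s-\sum_i\frac{\kappa_i^2\,s^2}{s-m_i^2}\notag\\
&+\sum_k\xi_k\left[\frac{2s^2/3}{s-m_k^2}-\frac{t^2}{t-m_k^2}
-\frac{u^2}{u-m_k^2}\right],
\end{align}
in terms of the Mandelstam variables. Its growth cancels by
Eq.~\eqref{eq:sumrule}. The remaining constant gives the isospin-zero
partial wave $a_0=5{\cal A}/(32\pi)$, so (C) implies
\begin{equation}
\sum_i\kappa_i^2m_i^2+\frac43\sum_k\xi_km_k^2\le\frac{16\pi}{5}\,v^2\;.
\label{eq:unitarity}
\end{equation}
\smallskip

\underline{Hypercharge loops} --- let $\rho$ be the ratio of the neutral
and charged current amplitudes at zero momentum, and let
$\delta\rho=\alpha T$ be its shift relative to the Standard Model. Under
(A) and (B) the complete one-loop result is
\begin{align}
\delta\rho&=c_\rho\int_0^\infty\!dQ^2\;w(Q^2)\,{\cal S}(Q^2)
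+\delta\rho_\text{UV}\;,\notag\\
{\cal S}&=\frac{\kappa_V^2-1}{Q^2+m_H^2}
+\sum_{i\ne H}\frac{\kappa_i^2}{Q^2+m_i^2}\notag\\
&\quad+\sum_k\xi_k\left[\frac{1}{3(Q^2+m_k^2)}+\frac{4}{m_k^2}\right].
\label{eq:master}
\end{align}
Here $c_\rho=3g'^2/(64\pi^2)=5.82\times10^{-4}$ for
$g'^2v^2/4=m_B^2\equiv m_Z^2-m_W^2$, and
\begin{equation}
w=\frac{F\,Q^4}{(Q^2+m_W^2)(Q^2+m_W^2+Fm_B^2)}\ge0\;.
\label{eq:weight}
\end{equation}

To derive it we compare with the Standard Model for the same $g$, $g'$,
$v$, $F$ and fermion masses. For massless external fermions the vertex
and box graphs agree. The difference between the two physical amplitudes
then resides in the gauge boson self-energies, including tadpoles, and is
gauge independent. We use Landau gauge, where the Goldstone modes are
massless and do not mix with the vectors, and the ghosts do not couple to
scalars. Writing the effective mass term as $\Pi_{ab}A^aA^b/2$, we need
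the shift of $(4/v^2)(\Pi_{11}-\Pi_{33})$.

The transverse propagators of $A^a$ are
\begin{equation}
D_{1,2}=\frac{g^2}{Q^2+m_W^2}\;,\quad
D_3=\frac{g^2+Fg'^2}{Q^2+m_W^2+Fm_B^2}\;.
\end{equation}
Using $g'^2m_W^2=g^2m_B^2$, their difference is
\begin{equation}
{\cal D}\equiv D_3-D_1=g'^2\,w/Q^2\;.
\label{eq:diff}
\end{equation}
There are four classes of diagrams.\smallskip

(i) Loops of gauge bosons, ghosts or fermions, and loops with one gauge
boson and one Goldstone mode, are those of the Standard Model. They drop
out of the difference.

(ii) Purely scalar loops vanish at zero momentum if an external field
couples through $C_3$, because $C_3$ commutes with $M^2$. With two
external $L_a$ they are custodial tensors, proportional to $\delta_{ab}$.
They do not contribute, however large the splittings between different
custodial multiplets are.

(iii) Loops with one gauge boson and one physical scalar follow from the
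first term of Eq.~\eqref{eq:vertex}. With $\int_Q=\int d^4Q/(2\pi)^4$ and
${\cal G}=(Q^2+M^2)^{-1}$,
\begin{equation}
\delta\Pi_{aa}=-\frac34\sum_b\int_QD_b\;n_{ab}\cdot{\cal G}\,n_{ab}\;,
\label{eq:loop}
\end{equation}
where $3/4$ is the angular average of the transverse projector. If all
$D_b$ were equal this would not depend on $a$. Only ${\cal D}$ survives
in the difference, and Eq.~\eqref{eq:schur} gives
\begin{align}
&\delta(\Pi_{11}-\Pi_{33})=\frac34\int_Q{\cal D}
\left[n_{33}\cdot{\cal G}n_{33}-n_{13}\cdot{\cal G}n_{13}\right]\notag\\
&=\frac{v^2}{4}\,\frac34\int_Q{\cal D}\left[
\sum_i\frac{\kappa_i^2}{Q^2+m_i^2}
+\sum_k\frac{(\frac43-1)\,\xi_k}{Q^2+m_k^2}\right].
\label{eq:three}
\end{align}

(iv) A tadpole $J$ shifts the vacuum by $\delta u=-M^{-2}J$, which
changes $\Pi_{ab}$ by $n_{ab}\cdot\delta u$. Only the fiveplet part of
$J$ affects $\Pi_{11}-\Pi_{33}$. Scalar loops produce custodial singlets.
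Fermion loops act on bidoublets, which contain no fiveplet. Gauge boson
loops give
\begin{equation}
J=\frac32\sum_an_{aa}\int_QD_a\;,\qquad
J\big|_{\bf 5}=\frac{3v}{4}\,q_{33}\int_Q{\cal D}\;.
\label{eq:tadpole}
\end{equation}
From Eq.~\eqref{eq:schur} we have
$(q_{11}-q_{33})\cdot P_kq_{33}=-2\xi_k$, so
\begin{equation}
\delta(\Pi_{11}-\Pi_{33})=\frac{v^2}{4}\;3\sum_k\frac{\xi_k}{m_k^2}
\int_Q{\cal D}\;.
\label{eq:four}
\end{equation}

We add Eqs.~\eqref{eq:three} and~\eqref{eq:four} and subtract the Standard
Model, which has $\kappa_V=1$ and no other scalar. With
$\int_Q=\int Q^2dQ^2/(16\pi^2)$ and Eq.~\eqref{eq:diff} this is
Eq.~\eqref{eq:master}.\smallskip

Two limits provide checks. The first term of ${\cal S}$ reproduces the
known logarithm $c_\rho(\kappa_V^2-1)\log(\Lambda^2/m_H^2)$ of
Ref.~\cite{barbieri}. In the GM model with heavy triplets of mass $m_5$,
hypercharge adds $\delta m^2=3g'^2\Lambda^2/(16\pi^2)$ to the squared mass
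of the complex triplet. This lowers its vacuum value by the fraction
$\delta m^2/m_5^2$. The tree-level formula for $\rho$ then gives
$\delta\rho=s_H^2\,\delta m^2/m_5^2$, in agreement with the last term of
${\cal S}$.\medskip

\underline{Limit on the gauge coupling} --- for
$x\equiv\kappa_V^2-1\ge0$ every term in Eq.~\eqref{eq:master} is
non-negative, so the new scalars cannot cancel the Higgs logarithm.
Together with (C) they even guarantee a second contribution:
\begin{equation}
\boxed{\;\frac{\delta\rho}{c_\rho}\ge
x\,\log\frac{\Lambda^2}{(214~\text{GeV})^2}
+\frac{3\,x^2}{5\pi}\,\frac{\bar\Lambda^2}{v^2}\;}
\label{eq:bound}
\end{equation}
Here $\bar\Lambda^2=\Lambda^2-m_0^2\log(1+2\Lambda^2/m_0^2)$ and
$m_0^2=m_W^2+m_Z^2$.

To show this we keep only the first and last terms of ${\cal S}$ and the
range $Q\le\Lambda$, where $F=1$. The arithmetic-geometric mean
inequality, with $\bar m^2=(m_H^2+m_0^2)/3=(100.7~\text{GeV})^2$, gives
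\begin{align}
\int_0^{\Lambda^2}\!\frac{w\,dQ^2}{Q^2+m_H^2}
&\ge\int_0^{\Lambda^2}\!\frac{Q^4\,dQ^2}{(Q^2+\bar m^2)^3}
\ge\log\frac{\Lambda^2}{\bar m^2}-\frac32\;,\notag\\
\int_0^{\Lambda^2}\!w\,dQ^2
&\ge\int_0^{\Lambda^2}\!\frac{Q^4\,dQ^2}{(Q^2+m_0^2/2)^2}
\ge\bar\Lambda^2\;.
\label{eq:amgm}
\end{align}
The first line yields the logarithm, since $e^{3/4}\bar m<214$~GeV. Next,
Eq.~\eqref{eq:sumrule} requires $\xi\ge3x/5$, and
Eq.~\eqref{eq:unitarity} requires $\sum_k\xi_km_k^2\le12\pi v^2/5$. By
the Cauchy--Schwarz inequality
\begin{equation}
4\sum_k\frac{\xi_k}{m_k^2}\ge\frac{4\,\xi^2}{\sum_k\xi_km_k^2}
\ge\frac{3\,x^2}{5\pi v^2}\;,
\end{equation}
which completes the proof. In physical terms, light fiveplets respond
strongly to the hypercharge tadpole, and unitarity forbids making all of
them heavy.\medskip

\underline{Current data} --- in the oblique approximation with $U=0$ the
$W$ mass and the effective mixing angle shift by~\cite{peskin}
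\begin{align}
\frac{\delta m_W}{m_W}&=\frac{c_w^2\,\delta\rho-\alpha S/2}
{2(c_w^2-s_w^2)}\;,\notag\\
\delta s_\text{eff}^2&=\frac{\alpha S/4-s_w^2c_w^2\,\delta\rho}
{c_w^2-s_w^2}\;.
\label{eq:oblique}
\end{align}
Their sum is $c_w^2\,\delta\rho/2$, whatever the new scalars contribute
to $S$.

We take the inputs from Ref.~\cite{gfitter}. The measured $W$ mass is
$80.3625(77)$~GeV, against an indirect value of $80.3558(61)$~GeV. For
$s^2_\text{eff}$ the lepton collider result $0.23150(16)$ and the hadron
collider result $0.23149(21)$ average to $0.231496(127)$, against an
indirect value of $0.231494(56)$. We treat the indirect values as
Standard Model predictions, ignoring the small pull which each receives
from the other observable. The main parametric errors move the two
predictions in opposite directions, so we conservatively add all errors
in quadrature. For $c_w^2=0.769$ we find
\begin{equation}
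\delta\rho=(2.2\pm4.8)\times10^{-4}\;,\qquad
\delta\rho<1.2\times10^{-3}
\label{eq:data}
\end{equation}
at 97.5\% CL. Equation~\eqref{eq:bound} turns this into the limits
$\kappa_V^\text{max}$ listed in Tab.~\ref{tab:limits}.\smallskip

\begin{table}[t]
\begin{tabular}{c|ccc|c}
\hline
$\Lambda$ & $\kappa_V$ & $\Gamma_H$ [MeV] & $\text{BR}_\text{new}$
& $\kappa_V$ (leading log)\\ \hline
3 TeV            & 1.093 & 6.5 & 0.24 & 1.043\\
10 TeV           & 1.035 & 5.2 & 0.15 & 1.032\\
30 TeV           & 1.013 & 4.8 & 0.12 & 1.025\\
$4\pi v/\sqrt x$ & 1.027 & 5.1 & 0.14 & 1.030\\ \hline
\end{tabular}
\caption{Upper limits from Eq.~\eqref{eq:bound}, with $S$ free. The limits
on $\Gamma_H$ and $\text{BR}_\text{new}$ are for a universal form factor
and hold at 95\% CL. The last column is our evaluation of the
leading-logarithmic method for the same two observables, which omits the
new scalars and fixes $S$.}
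\label{tab:limits}
\end{table}

This limit closes the Higgs fit. Let $\hat\kappa_j$ and $\hat\Gamma_H$ be
the couplings and the width extracted without new decays, as in
Ref.~\cite{klute}. By Eq.~\eqref{eq:flat} the true values for a branching
ratio $\text{BR}_\text{new}$ into new final states are
\begin{gather}
\kappa_j=\lambda\,\hat\kappa_j\;,\quad
\Gamma_H=\lambda^4\,\hat\Gamma_H\;,\quad
\text{BR}_\text{new}=1-\lambda^{-2}\;,\notag\\
1\le\lambda\le\kappa_V^\text{max}/\hat\kappa_V\;.
\end{gather}
With all couplings free, including those to gluons and photons, ATLAS
finds $\hat\kappa_W=1.05\pm0.06$~\cite{atlas_nature}. For
$\Lambda=10$~TeV undetected decays can then raise the couplings by at most
about 11\% over their fitted values.

For a universal form factor the signal strength is
$\mu=\kappa_V^4\,\Gamma_H^\text{SM}/\Gamma_H$, with
$\Gamma_H^\text{SM}=4.1$~MeV. The CMS result
$\mu=1.014^{+0.055}_{-0.053}$~\cite{comb_cms} implies $\mu>0.91$ at 97.5\%
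CL. This limit and Eq.~\eqref{eq:data} hold together with at least 95\%
confidence. For $\Lambda=10$~TeV they give
\begin{equation}
-0.047<\Delta_H<0.035\;,\qquad\Gamma_H<5.2~\text{MeV}\;.
\end{equation}
All widths in Tab.~\ref{tab:limits} lie below the $2\sigma$ upper end of
the off-shell average quoted above. They remain valid in the presence of
the light scalars which weaken the off-shell method.\smallskip

For comparison, the leading-logarithmic method sets $\delta\rho=c_\rho z$
and $\alpha S=-4c_w^2c_\rho z/9$, with $z=x\log(\Lambda^2/m_H^2)$.
Equation~\eqref{eq:oblique} and the same inputs give $z=0.13\pm0.22$, and
hence the last column of Tab.~\ref{tab:limits}. Below
$\Lambda\approx12$~TeV this method gives a smaller number than ours,
because it fixes $S$. Above that scale our limit is the stronger one, even
though $S$ is free. This includes the usual strong-coupling choice
$\Lambda=4\pi v/\sqrt x$.\medskip

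\underline{Weaker hypotheses} --- the second term of
Eq.~\eqref{eq:bound} is a power divergence, which dimensional
regularization discards. A limit survives even then. Following
Ref.~\cite{running} we now impose (A) on the $\overline{\text{MS}}$
parameters at the scale $\Lambda$ and set $F=1$. The factors $3/4$ in
Eq.~\eqref{eq:loop} and $3$ in Eq.~\eqref{eq:tadpole} become $1-1/d$ and
$d-1$. The integrals in Eq.~\eqref{eq:master} are replaced by
\begin{align}
\int\!\frac{w\,dQ^2}{Q^2+m^2}\to{}&\lim_{K\to\infty}\left[
\int_0^{K}\!\frac{w\,dQ^2}{Q^2+m^2}-\log\frac{K}{\Lambda^2}\right]
+\frac56\notag\\
\ge{}&\;G(m^2)\equiv\log\frac{3\Lambda^2}{m^2+m_0^2}-\frac23\;,\notag\\
\int w\,dQ^2\to{}&-\frac{m_Z^4(\ell_Z+\frac13)-m_W^4(\ell_W+\frac13)}
{m_Z^2-m_W^2}\notag\\
\ge{}&-m_0^2\,\ell_Z\;,
\end{align}
with $\ell_V=\log(\Lambda^2/m_V^2)$. The first inequality follows as in
Eq.~\eqref{eq:amgm}, and the second holds for the measured $W$ and $Z$
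masses.

The tadpole is now negative, so we need a lower limit on the fiveplet
masses. We assume $M_5\le m_k\le\Lambda$ with $M_5=350$~GeV, the reach for
pair-produced $H^{\pm\pm}\to W^\pm W^\pm$~\cite{atlas_doubly}. Each
fiveplet contributes at least $\xi_k\,b(m_k^2)$ to $\delta\rho/c_\rho$,
where
\begin{equation}
b(m^2)=\tfrac13G(m^2)-4m_0^2\,\ell_Z/m^2\;.
\end{equation}
This function first rises and then falls, so its minimum is at an end of
the interval. For the cutoffs below we have $b(M_5^2)<0<b(\Lambda^2)$, and
we define $\beta=-3\,b(M_5^2)/5$. Eliminating $\xi$ with
Eq.~\eqref{eq:sumrule} gives
\begin{equation}
\frac{\delta\rho}{c_\rho}\ge x\,[G(m_H^2)-\beta]
+\sum_{i\ne H}\kappa_i^2\,[G(m_i^2)-\beta]\;.
\end{equation}
We write $G-\beta=\log[m_*^2/(m^2+m_0^2)]$ with
$m_*^2=3\Lambda^2e^{-\beta-2/3}$. Since $\log y\ge1-1/y$ and $m_*>m_0$,
this is at least $-m^2/m_*^2$. Equation~\eqref{eq:unitarity} then controls
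the sum over singlets of any mass,
\begin{equation}
\frac{\delta\rho}{c_\rho}\ge x\,\log\frac{m_*^2}{m_H^2+m_0^2}
-\frac{16\pi v^2}{5m_*^2}\;.
\end{equation}
The resulting upper limits, again with a universal form factor for the
width, are
\begin{center}
\begin{tabular}{c|cc|cc}
\hline
$\Lambda$ & $\beta$ & $m_*$ [TeV] & $\kappa_V$ & $\Gamma_H$ [MeV]\\ \hline
3 TeV  & 1.10 & 2.15 & 1.20 & 9.4\\
10 TeV & 1.31 & 6.43 & 1.14 & 7.5\\
30 TeV & 1.51 & 17.5 & 1.11 & 6.8\\ \hline
\end{tabular}
\end{center}
\smallskip

Returning to Eq.~\eqref{eq:bound}, we can also release $U$. The value
$T=0.01\pm0.12$~\cite{pdg} relaxes the limit for $\Lambda=10$~TeV only to
$\kappa_V<1.045$. Finally, if we allow for a negative
$\delta\rho_\text{UV}$ there is no limit, and Eq.~\eqref{eq:bound} instead
measures the required cancellation. Doubling the width along
Eq.~\eqref{eq:flat} at $\Lambda=10$~TeV generates $\delta\rho\ge0.033$
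from loops, which must be cancelled to within 4\%.\medskip

\underline{Outlook} --- we have shown that in custodially symmetric Higgs
sectors the width assumption of LHC coupling fits can be replaced by the
measured $\rho$ parameter. The scalars which make $\kappa_V>1$ possible
are included in full at one loop, and with a momentum cutoff they only
strengthen the constraint.

The result is not assumption-free. It needs the ultraviolet condition (B)
and does not cover sectors where $\rho=1$ holds without custodial
symmetry, such as the septet model~\cite{septet}. It is a one-loop
statement, and higher orders may matter close to the unitarity limit. The
numerical limits also rely on the oblique approximation, which can fail
for very light or very numerous charged scalars.

Any future improvement in $m_W$ and $s^2_\text{eff}$ translates through
Eq.~\eqref{eq:bound} into a tighter limit on the absolute Higgs couplings,
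without a search for the undetected decays themselves.

\end{document}
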